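\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\delta}

\begin{document}
\title[Coifman-Fefferman and Fefferman-Stein inequalities]
{Sharp bounds and the full range of exponents in the weighted Coifman-Fefferman and Fefferman-Stein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $C_q$ condition implies the Coifman-Fefferman and Fefferman-Stein inequalities in $L^p(w)$ precisely when $q>1$ and $q\ge p$, and that the constants then grow linearly in $[w]_{C_q}$. For all $p>0$ we characterize the weights in the weak type Coifman-Fefferman inequality for any one non-degenerate operator, and in the strong type Fefferman-Stein inequality. For $p\le 1$ the resulting classes are distinct.
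\end{abstract}

\maketitle

\section{Introduction}
Let $0<p<\infty$. We study the weights $w$ on $\R^n$ for which the Coifman-Fefferman inequality \cite{CF}
\begin{equation}\label{CF}
\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)}
\end{equation}
and the Fefferman-Stein inequality \cite{FS}
\begin{equation}\label{FS}
\|f\|_{L^p(w)}\le C\|f^{\#}\|_{L^p(w)}
\end{equation}
hold, together with their weak type versions
\begin{equation}\label{CFW}
\|Tf\|_{L^{p,\infty}(w)}\le C\|Mf\|_{L^p(w)},
\end{equation}
\begin{equation}\label{FSW}
\|f\|_{L^{p,\infty}(w)}\le C\|f^{\#}\|_{L^p(w)}.
\end{equation}
As usual, $M$ is the Hardy-Littlewood maximal operator, $f^{\#}$ is the sharp maximal function, and $T$ is a Calder\'on-Zygmund operator, whose maximal truncation we denote by $T^{\star}$. In (\ref{CF}) and (\ref{CFW}), $f$ is bounded with compact support. In (\ref{FS}) and (\ref{FSW}), $f$ is locally integrable and $|\{|f|>\alpha\}|<\infty$ for all $\alpha>0$.

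All four inequalities hold for $w\in A_\infty$. For $p>1$, Muckenhoupt \cite{M} found a weaker condition that is necessary for (\ref{CF}) with the Hilbert transform, and conjectured that it is sufficient. Write $f_Q=\frac1{|Q|}\int_Qf$. Then $w\in C_p$ means that for some $C>0$ and $r>1$, and for all cubes $Q$,
$$(w^r)_Q^{1/r}|Q|\le C\int_{\R^n}(M\chi_Q)^pw.$$
These classes decrease as $p$ grows. Sawyer \cite{S} proved that $C_q$ with $q>p>1$ suffices for (\ref{CF}), and Yabuta \cite{Y} did the same for (\ref{FS}). Cejas, Li, P\'erez and Rivera-R\'ios \cite{CLPR} extended this to $p>0$ and $q>\max(1,p)$. For $p>1$ there are $C_p$ weights that lie in no $C_q$ with $q>p$ \cite{KM,CLRT}.

Lerner \cite{L1} introduced the $SC_p$ condition: for some $C>0$ and $r>1$, and for all families of pairwise disjoint cubes,
$$\sum_j(w^r)_{Q_j}^{1/r}|Q_j|\le C\int_{\R^n}(M\chi_{\cup_jQ_j})^pw.$$
He showed that for all $p>0$ it is equivalent to (\ref{FSW}) and sufficient for (\ref{CFW}), even with $T^\star$ in place of $T$. He obtained its necessity for (\ref{CFW}) when $p>1$, assuming the estimate for all $n$ maximally truncated Riesz transforms.

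Very recently Lerner and Ombrosi \cite{LO} proved Muckenhoupt's conjecture: for $1<p<\infty$, the $C_p$ condition characterizes both (\ref{CF}) and (\ref{FS}). Their main theorem does not make the constant explicit. The natural quantity here is
$$[w]_{C_q}=\sup_Q\frac{\int_QM(w\chi_Q)}{\int_{\R^n}(M\chi_Q)^qw},$$
introduced by Canto \cite{Ca}. For $q>p>1$ he proved (\ref{CF}) with a constant of order $(1+[w]_{C_q})\log(e+[w]_{C_q})$, and conjectured that the logarithm can be removed.

Our first result proves Canto's conjecture, including the endpoint $q=p$, and identifies all admissible pairs of exponents.

\begin{theorem}\label{sharp}
Let $q>1$ and $0<p\le q$. For every $w\in C_q$ and every Calder\'on-Zygmund operator $T$,
\begin{align*}
\|T^{\star}f\|_{L^p(w)}&\le C(1+[w]_{C_q})\|Mf\|_{L^p(w)},\\
\|f\|_{L^p(w)}&\le C(1+[w]_{C_q})\|f^{\#}\|_{L^p(w)},
\end{align*}
where $C$ does not depend on $w$ or $f$. The linear growth in $[w]_{C_q}$ is optimal. For every other pair $p,q>0$ there is $w\in C_q$ for which (\ref{FSW}) fails and (\ref{CFW}) fails for the Riesz transforms.
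\end{theorem}

Next we remove the restrictions from the necessity part of Lerner's theorem. We say that an operator with kernel $K$ is \emph{non-degenerate} if there is $c_0>0$ such that for all $x\in\R^n$ and $r>0$ one can find $y$ with $|x-y|\ge r$ and $|K(x,y)|\ge c_0r^{-n}$. Up to the order of the variables, this is the notion used by Hyt\"onen \cite{H}. The Hilbert transform and each Riesz transform are examples.

\begin{theorem}\label{weak}
Let $p>0$ and let $T$ be any non-degenerate Calder\'on-Zygmund operator. Then (\ref{CFW}) holds if and only if $w\in SC_p$. The same is true with $T^\star$ in place of $T$.
\end{theorem}

For the strong type we need a version of $SC_p$ with several levels.

\begin{definition}\label{mc}
Let $p>0$. We write $w\in MC_p$ (multilevel $C_p$) if there are $C>0$ and $r>1$ with the following property. Whenever ${\mathcal F}_k$, $k\in{\mathbb Z}$, are finite families of cubes, all but finitely many empty, and the cubes within each ${\mathcal F}_k$ are pairwise disjoint,
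$$\sum_k2^{kp}\sum_{Q\in{\mathcal F}_k}(w^r)_Q^{1/r}|Q|\le C\int_{\R^n}\Big(M\Big(\sum_k2^k\sum_{Q\in{\mathcal F}_k}\chi_Q\Big)\Big)^pw.$$
\end{definition}

\begin{theorem}\label{strong}
Let $p>0$. Then (\ref{FS}) holds if and only if $w\in MC_p$. Moreover, $w\in MC_p$ whenever (\ref{CF}) holds for some non-degenerate Calder\'on-Zygmund operator.
\end{theorem}

Thus, for a non-degenerate operator,
$$(\ref{CF})\ \Rightarrow\ w\in MC_p\ \Rightarrow\ w\in SC_p\ \Rightarrow\ w\in C_p.$$
For $p>1$ all four statements are equivalent. For $p\le1$ none of the implications can be reversed. Let $H$ be the Hilbert transform, and let $T_0$ be the operator on $\R$ with multiplier $|\xi|^{{\rm i}\beta}$, $\beta=\pi/\log2$. The kernel of $T_0$ is $c|x|^{-1-{\rm i}\beta}$ with $c\ne0$, so $T_0$ is non-degenerate.

\begin{theorem}\label{ex}
Let $0<p\le1$. There exist:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
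\item a weight on $\R^n$ in $C_1\setminus SC_p$;
\item a weight on $\R$ in $SC_p\setminus MC_p$;
\item a weight on $\R$ in $MC_p$ for which (\ref{CF}) fails for $H$;
\item if $p<1$, a weight on $\R$ for which (\ref{CF}) holds for $H$ and fails for $T_0$.
\end{enumerate}
These weights are bounded, locally bounded away from zero, and satisfy $\int(M\chi_Q)^pw<\infty$ for all cubes $Q$.
\end{theorem}

We do not characterize (\ref{CF}) for $p\le1$. Part (iv) shows that for $p<1$ no single condition can do so for all non-degenerate operators.

The estimates in Theorem \ref{sharp} come from a bound for the sparse operators $A_{\mathcal S}f=\sum_{Q\in{\mathcal S}}|f|_Q\chi_Q$.

\begin{theorem}\label{sparse}
Let $q>1$, $0<p\le q$ and $w\in C_q$. For every $\eta$-sparse family ${\mathcal S}$ in a dyadic lattice,
$$\|A_{\mathcal S}f\|_{L^p(w)}\le C_{n,p,q,\eta}(1+[w]_{C_q})\|Mf\|_{L^p(w)}.$$
\end{theorem}

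The proof does not use the results of \cite{LO}, but several of its devices also appear there: maximal averages over ancestors, the removal of cubes where these averages jump, a recursion for the tails of $w$, the use of $3^n$ lattices, and a final absorption. In place of the telescoping and entropy estimates of \cite{LO} we use two lemmas. The first improves the $C_q$ condition so that the tails enter with a small factor independent of $w$. The second sums the tails over families along which $\int_Qf$ decays geometrically. The grouping of cubes by size of averages and by generation goes back to Domingo-Salazar, Lacey and Rey \cite{DLR}, and was applied to this problem in \cite{L1}.

Section 2 collects the facts we quote. The $MC_p$ condition is studied in Section 3, and Theorem \ref{sparse} is proved in Section 4. Theorems \ref{sharp}, \ref{weak} and \ref{strong} are deduced in Section 5. The examples occupy Section 6, and Section 7 discusses what remains open.

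\section{Preliminaries}

\subsection{Dyadic lattices and sparse families}
We use dyadic lattices in the sense of \cite{LN}; in particular, finitely many cubes of a lattice always have a common ancestor. A subfamily ${\mathcal S}$ of a lattice is $\eta$-sparse if for each $Q\in{\mathcal S}$ the cubes of ${\mathcal S}$ strictly inside $Q$ cover a set of measure at most $(1-\eta)|Q|$. Then $\sum_{Q\in{\mathcal S},Q\subset R}|Q|\le|R|/\eta$ for every cube $R$.

Generation $l\ge0$ of a finite family consists of the cubes with exactly $l$ strict ancestors in that family. Grouping the generations modulo a large integer splits a finite $\eta$-sparse family into $C_\eta$ families that are $\frac34$-sparse.

The three lattice theorem \cite[Theorem 3.1]{LN} says that for every lattice ${\mathscr D}$ the family $\{3Q:Q\in{\mathscr D}\}$ is the union of $3^n$ lattices, and that each of them contains, for every $P\in{\mathscr D}$, a unique cube $P^*\supset P$ with side length $3\ell(P)$.

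\subsection{Calder\'on-Zygmund operators}
By a Calder\'on-Zygmund operator we mean a bounded linear operator on $L^2$, represented off the support of $f$ by a kernel with $|K(x,y)|\le C|x-y|^{-n}$ and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}$$
for $|x-x'|<|x-y|/2$. Here $\omega$ is increasing and subadditive, and $\int_0^1\omega(t)\frac{dt}t<\infty$. We have $|Tf|\le T^\star f+c|f|$ (see \cite[p. 36]{St}).

The following pointwise bounds are recorded, with further references, in \cite[Section 2]{L1}. The second combines the oscillation formula of \cite{LN} with an estimate of Jawerth and Torchinsky \cite{JT}.

\begin{theorem}\label{point}
{\rm(a)} For compactly supported $f\in L^1$ there are $3^n$ $\eta_n$-sparse families ${\mathcal S}_j$ such that $T^\star f\le C_{n,T}\sum_jA_{{\mathcal S}_j}f$ a.e.

{\rm(b)} For $f$ as in (\ref{FS}) there are a $\frac16$-sparse family ${\mathcal S}$ and numbers $a_Q\ge0$ such that $|f|\le\sum_{Q\in{\mathcal S}}a_Q\chi_Q$ a.e., and the function $\Phi=\sup_{Q\in\mathcal S}a_Q\chi_Q$ satisfies $M\Phi\le C_nf^{\#}$.
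\end{theorem}

If $T$ is non-degenerate, there are $A>1$ and $c>0$ such that each cube $Q$ has a companion $\widetilde Q\subset AQ$ of the same size with
\begin{equation}\label{nd}
|T\chi_G|\ge c|G|/|Q|\quad\text{a.e. on }Q,\text{ for all }G\subset\widetilde Q.
\end{equation}
To see this, apply the definition at the center $x$ of $Q$ with $r=A_0\ell(Q)$, and center $\widetilde Q$ at $y$. The size condition gives $|x-y|\lesssim r$. For large $A_0$, the kernel differs from $K(x,y)$ by at most $\frac12|K(x,y)|$ on $Q\times\widetilde Q$.

\subsection{Maximal functions of sets}
For $0<\la<1$ put $E^\la=\{M\chi_E>\la\}$. By \cite[Lemma 3.1]{L1},
\begin{equation}\label{comp}
(E^\sigma)^\la\subset E^{\sigma\la/9^n},
\end{equation}
and by the Calder\'on-Zygmund decomposition,
\begin{equation}\label{rev}
|E\cap Q|\le\la|Q|\quad\Rightarrow\quad|E\cap Q|\le2^n\la|Q\cap E^\la|.
\end{equation}
According to \cite[Theorem 3.3]{L1}, $w\in SC_p$ if and only if there is a continuous function $\varphi$ on $(0,1)$ with $\varphi(0+)=0$ such that for all bounded sets $E$,
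\begin{equation}\label{sc}
w(E)\le\varphi(\la)\int_{\R^n}(M\chi_{E^\la})^pw\quad(0<\la<1).
\end{equation}

\subsection{The sharp reverse H\"older inequality}
Let $q>1$ and $w\in C_q$. Then $[w]_{C_q}<\infty$, since $M$ is bounded on $L^r$. Put
$$B=1+[w]_{C_q},\qquad\mu(Q)=\int_{\R^n}(M\chi_Q)^qw.$$
Canto \cite{Ca} proved that $(w^r)_Q^{1/r}|Q|\le4\mu(Q)$ with $r=1+c_{n,q}/B$. By H\"older's inequality,
\begin{equation}\label{rhi}
w(F)\le4(|F|/|Q|)^{c/B}\mu(Q)\quad(F\subset Q),
\end{equation}
where $c>0$ depends only on $n$ and $q$.

\section{Characterizations of the $MC_p$ condition}
By a \emph{sequence of sets} we mean bounded measurable sets $E_k$, $k\in{\mathbb Z}$, all but finitely many empty. With such a sequence we associate
$$g=\sum_k2^k\chi_{E_k},\qquad g_\la=\sum_k2^k\chi_{E_k^\la}.$$
A sum of distinct powers of $2$ is at most twice its largest term, so $g^p\sim\sum_k2^{kp}\chi_{E_k}$. In this section $\|\cdot\|$ is the quasi-norm of $L^p(w)$. The argument follows the one given for a single set in \cite[Sections 3 and 5]{L1}.

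\begin{theorem}\label{eqv}
For $p>0$ the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $w\in MC_p$.
\item Inequality (\ref{FS}) holds.
\item There is a function $\varphi$ with $\varphi(0+)=0$ such that $\|g\|\le\varphi(\la)\|Mg_\la\|$ for all sequences of sets and all $0<\la<1$.
\end{enumerate}
In each implication the constants depend only on $n$, $p$ and the data in the hypothesis.
\end{theorem}

\begin{proof}
$({\rm i})\Rightarrow({\rm ii})$. Apply Theorem \ref{point}(b). By monotone convergence it suffices to estimate $\sum_{Q\in{\mathcal S}}a_Q\chi_Q$ for finite ${\mathcal S}$. Let ${\mathcal S}_k=\{Q\in{\mathcal S}:2^k<a_Q\le2^{k+1}\}$, let ${\mathcal F}_k$ be its maximal cubes, and let $U_{k,l}$ be the union of its $l$-th generation. Then
$$\sum_Qa_Q\chi_Q\le2\sum_{l\ge0}\sum_k2^k\chi_{U_{k,l}},\qquad\sum_k2^k\sum_{Q\in{\mathcal F}_k}\chi_Q\le2\Phi.$$
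For $Q\in{\mathcal F}_k$ we have $|U_{k,l}\cap Q|\le(5/6)^l|Q|$. H\"older's inequality and (i) give
$$\Big\|\sum_k2^k\chi_{U_{k,l}}\Big\|^p\lesssim(5/6)^{l/r'}\sum_k2^{kp}\sum_{Q\in{\mathcal F}_k}(w^r)_Q^{1/r}|Q|\lesssim(5/6)^{l/r'}\|f^{\#}\|^p.$$
Summing over $l$ proves (\ref{FS}).

$({\rm ii})\Rightarrow({\rm iii})$. For a bounded set $E$ let $b=\log^+(M\chi_E/\la)$. We claim that for every cube $Q$,
\begin{equation}\label{osc}
\int_Q|b-b_Q|\lesssim|3Q\cap E^{\la/3^n}|.
\end{equation}
If $Q\subset E^{\la/3^n}$, this follows from the bound $\|b\|_{BMO}\le C_n$ of Coifman and Rochberg \cite{CR}. Otherwise $M\chi_E\le\la/3^n$ at some point of $Q$. Then $|E\cap3Q|\le\la|3Q|$, and $M\chi_E\le\max(M\chi_{E\cap3Q},\la)$ on $Q$. The weak type $(1,1)$ of $M$ and (\ref{rev}) yield
$$\int_Qb\le\int_\la^\infty|\{M\chi_{E\cap3Q}>t\}|\frac{dt}t\lesssim\frac{|E\cap3Q|}\la\lesssim|3Q\cap E^\la|,$$
and (\ref{osc}) follows.

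Now take $f=\sum_k2^k\log^+(M\chi_{E_k}/\la)$. Then $f\ge\log(1/\la)g$ a.e., and $f^{\#}\lesssim Mg_{\la/3^n}$ by (\ref{osc}). This gives (iii) for small $\la$. For the remaining $\la$ use $g\le g_\la$.

$({\rm iii})\Rightarrow({\rm i})$. Let $x\in Q$ and $0<\sigma<1$. For each $k$, either $x\in E_k^\sigma$, or (\ref{rev}) applies to $E_k$ and $Q$ with $\la=\sigma$. Hence
$$Mg\le g_\sigma+2^n\sigma Mg_\sigma.$$
Apply (iii) to the sequence $E_k^\sigma$ and use (\ref{comp}). We get
$$\|Mg\|\le C_p(\varphi(\la)+2^n\sigma)\|Mg_{\sigma\la/9^n}\|.$$
Fix $\sigma$ and $\la$ so that the factor is at most $1/2$. Iterating, with the help of (\ref{comp}), we find $\d>0$ such that
\begin{equation}\label{power}
\|g\|^p\lesssim\la^{\d}\|Mg_\la\|^p\quad(0<\la<1).
\end{equation}

Let ${\mathcal F}_k$ be as in Definition \ref{mc}. Write $\Omega_k=\bigcup_{Q\in{\mathcal F}_k}Q$, $\Omega_k'=\bigcup_{Q\in{\mathcal F}_k}3Q$, $G=\sum_k2^k\chi_{\Omega_k}$ and $G'=\sum_k2^k\chi_{\Omega_k'}$. We first check that $MG'\lesssim MG$. Fix a cube $R\ni x$. If $3Q$ meets $R$ for some $Q\in{\mathcal F}_k$ with $\ell(Q)\ge\ell(R)$, then $2^k\le5^nMG(x)$, and all such $k$ together contribute at most $2\cdot5^nMG(x)$ to $G'_R$. For the other $k$ we have $|R\cap\Omega'_k|\le3^n|5R\cap\Omega_k|$, and they contribute at most $15^nG_{5R}$.

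Given $\la$, choose in each $Q\in{\mathcal F}_k$ a set of measure $\la|Q|$ on which $w\ge(w\chi_Q)^*(\la|Q|)$, where $^*$ is the non-increasing rearrangement. Let $E_k$ be the union of these sets. Suppose that $\la<3^{-n}$. A cube $R$ with $|E_k\cap R|>3^n\la|R|$ must meet some $Q\in{\mathcal F}_k$ larger than itself. Thus $E_k^{3^n\la}\subset\Omega_k'$, and (\ref{power}) gives
$$\la\sum_k2^{kp}\sum_{Q\in{\mathcal F}_k}|Q|(w\chi_Q)^*(\la|Q|)\lesssim\|g\|^p\lesssim\la^\d\|MG\|^p.$$
For $\la\ge3^{-n}$ the same bound holds because $g\le G$. Since
$$(w^r)_Q^{1/r}\le\int_0^1(w\chi_Q)^*(\la|Q|)\la^{1/r-1}d\la,$$
we obtain (i) for any $r>1$ with $1/r'<\d$.
\end{proof}

\section{Proof of Theorem \ref{sparse}}
Throughout this section $q>1$, $0<p\le q$, and $B$ and $\mu$ are as in Section 2.4. We assume that $\mu(Q)<\infty$ for all $Q$; otherwise $\|Mf\|_{L^p(w)}=\infty$ for every $f\ne0$. Implicit constants and the exponents $c>0$ depend only on $n,p,q$.

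\begin{lemma}\label{two}
Let ${\mathcal P}$ be a finite family of pairwise disjoint cubes, and let $0<\tau\le1$. If $E\subset\bigcup_{P\in\mathcal P}P$ and $|E\cap P|\le\tau|P|$ for all $P\in{\mathcal P}$, then
$$w(E)\lesssim\tau^{c/B}w\Big(\bigcup_{P\in{\mathcal P}}4P\Big)+\tau^c\sum_{P\in{\mathcal P}}\mu(P).$$
\end{lemma}

\begin{proof}
Put $\rho=2^{-n(q-1)}$ and $a(Q)=\sum_{i\ge0}\rho^iw_{2^iQ}$. Since $(M\chi_Q)^q\sim\sum_{i\ge0}2^{-inq}\chi_{2^iQ}$, we have $a(Q)|Q|\sim\mu(Q)$. Call $Q$ \emph{good} if $w_Q\ge(1-\sqrt\rho)a(Q)$. For a good cube, (\ref{rhi}) gives
\begin{equation}\label{good}
w(F)\lesssim(|F|/|Q|)^{c/B}w(Q)\quad(F\subset Q).
\end{equation}
For any other cube, the identity $a(Q)=w_Q+\rho\,a(2Q)$ gives
\begin{equation}\label{bad}
a(Q)\le\sqrt\rho\,a(2Q).
\end{equation}

Let $N\ge0$ be the largest integer with $2^{-nN}\ge\sqrt\tau$. For $x\in E$, let $P_x$ be a largest cube of ${\mathcal P}$ with $x\in3P_x$. Let $Q_i(x)$, $0\le i\le N$, be the cube with center $x$ and side length $2^{-i}\ell(P_x)$. These cubes lie in $4P_x$. By the choice of $P_x$, every $P\in{\mathcal P}$ that meets $Q_0(x)$ has $\ell(P)\le\ell(P_x)$, and so lies in $3Q_0(x)$. Therefore
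$$|E\cap Q_i(x)|\le3^n\tau|Q_0(x)|\le3^n\sqrt\tau\,|Q_i(x)|.$$

Consider first the points $x\in E$ for which some $Q_i(x)$ is good. By the Besicovitch theorem they are covered by such good cubes with bounded overlap. Applying (\ref{good}) to each cube produces the first term of the estimate.

For the remaining points with $P_x=P$, (\ref{bad}) gives
$$w_{Q_N(x)}\le a(Q_N(x))\le\rho^{N/2}a(Q_0(x))\lesssim\tau^{(q-1)/4}\mu(P)/|P|.$$
Cover these points by cubes $Q_N(x)\subset4P$ with bounded overlap. The total $w$-measure of the cover is $\lesssim\tau^{(q-1)/4}\mu(P)$. Summing over $P$ produces the second term.
\end{proof}

For $f\ge0$ define
$$Y=\sup_{\mathcal S}\sum_{Q\in{\mathcal S}}f_Q^p\,w(Q),$$
where ${\mathcal S}$ runs over all finite $\frac34$-sparse families in all dyadic lattices.

\begin{lemma}\label{tails}
Let ${\mathcal P}\subset{\mathscr D}$ be a finite $\frac34$-sparse family such that
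\begin{equation}\label{half}
\int_{P'}f\le\frac12\int_Pf\quad\text{whenever }P,P'\in{\mathcal P},\ P'\subsetneq P.
\end{equation}
Then $\sum_{P\in{\mathcal P}}f_P^p\,\mu(P)\lesssim Y$.
\end{lemma}

\begin{proof}
We have $(M\chi_P)^q\lesssim\sum_{Q\in{\mathscr D},Q\supseteq P}(|P|/|Q|)^q\chi_{3Q}$. Fix one of the $3^n$ lattices from the three lattice theorem and call it ${\mathscr D}'$. It suffices to prove that
\begin{equation}\label{gam}
\sum_{R\in{\mathscr D}'}\gamma(R)w(R)\lesssim Y,\quad\text{where}\quad\gamma(R)=\sum_{P\in{\mathcal P}:\,P^*\subseteq R}f_P^p\Big(\frac{|P|}{|R|}\Big)^q.
\end{equation}

The cubes in generation $i$ of $\{P\in{\mathcal P}:P\subset R\}$ are disjoint, and each satisfies $\int_Pf\le2^{-i}\int_Rf$ by (\ref{half}). Since $q>1$,
$$\sum_{P\subset R}\Big(\int_Pf\Big)^q\le\sum_{i\ge0}2^{-i(q-1)}\Big(\int_Rf\Big)^q\lesssim\Big(\int_Rf\Big)^q.$$
Likewise $\sum_{P\subset R}|P|^q\lesssim|R|^q$. As $f_P^p|P|^q=(\int_Pf)^p|P|^{q-p}$, H\"older's inequality yields
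\begin{equation}\label{size}
\gamma(R)\lesssim f_R^p.
\end{equation}

Fix $R_0\in{\mathscr D}'$ with $f_{R_0}>0$. Let ${\mathcal L}$ be the family of maximal dyadic subcubes $L$ of $R_0$ with $f_L>8f_{R_0}$. Then $\sum_L|L|\le|R_0|/8$ and $f_L\le2^{n+3}f_{R_0}$. Call a dyadic cube $R\subseteq R_0$ \emph{free} if it lies in no $L\in{\mathcal L}$. We have
$$\sum_{R\text{ free}}\gamma(R)|R|=\sum_{P^*\subseteq R_0}f_P^p|P|^q\sum_{R\text{ free},\,R\supseteq P^*}|R|^{1-q}.$$
If $P^*$ is free, then $f_P\le3^nf_{P^*}\lesssim f_{R_0}$ and the inner sum is $\lesssim|P|^{1-q}$. If $P^*\subseteq L\in{\mathcal L}$, the inner sum is $\lesssim|L|^{1-q}$. By sparseness and (\ref{size}),
\begin{equation}\label{free}
\sum_{R\text{ free}}\gamma(R)|R|\lesssim f_{R_0}^p\sum_{P\subset R_0}|P|+\sum_{L\in{\mathcal L}}\gamma(L)|L|\lesssim f_{R_0}^p|R_0|.
\end{equation}

Define the stopping children of $R_0$ as the maximal cubes $R_1\subsetneq R_0$ that either belong to ${\mathcal L}$, or are free and satisfy $\sum_{R_1\subseteq R\subseteq R_0}\gamma(R)>C_0f_{R_0}^p$. Take $C_0$ large. By (\ref{free}) and Chebyshev's inequality, the stopping children cover at most a quarter of $R_0$. By construction and (\ref{size}), the sum of $\gamma(R)\chi_R$ over the cubes $R\subseteq R_0$ lying in no stopping child is at most $C_0f_{R_0}^p\chi_{R_0}$. Iteration gives a $\frac34$-sparse family ${\mathcal S}'$ with
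$$\sum_{R\subseteq R_0}\gamma(R)\chi_R\le C_0\sum_{Q\in{\mathcal S}'}f_Q^p\chi_Q.$$
Integrate against $w$ and let $R_0$ increase to obtain (\ref{gam}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
We may assume that ${\mathcal S}$ is finite and $\frac34$-sparse, that $f\ge0$ is bounded with support in a cube $Q_0$, and that
$$X=\int_{\R^n}(Mf)^pw<\infty.$$
Then $Y<\infty$. Indeed, in any $\frac34$-sparse family, the cubes that meet $Q_0$ and are not larger than $Q_0$ contribute at most
$$\tfrac43\|f\|_\infty^p\int_{3Q_0}M(w\chi_{3Q_0})\le\tfrac43\|f\|_\infty^pB\mu(3Q_0).$$
The larger cubes meeting $Q_0$ contribute $\lesssim X$, since for them $\sum_Q\|f\|_1^p|Q|^{-p}\chi_Q\lesssim(Mf)^p$.

For $Q\in{\mathcal S}$ let $m_Q=\max\{f_R:R\in{\mathcal S},R\supseteq Q\}$. The cubes with $f_Q>0$ are partitioned into the families
$${\mathcal S}_{k,j}=\{Q\in{\mathcal S}:2^k<m_Q\le2^{k+1},\ 2^{k-j}<f_Q\le2^{k-j+1}\},$$
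where $k\in{\mathbb Z}$ and $j\ge0$. Let $U_{k,j,l}$ be the union of generation $l$ of ${\mathcal S}_{k,j}$, and put
$$u_j(l)=\sum_k2^{(k-j)p}w(U_{k,j,l}).$$
For $Q\in{\mathcal S}_{k,j}$ we have $4Q\subset\{Mf>4^{-n}2^k\}$. In particular,
\begin{equation}\label{u1}
u_j(l)\lesssim2^{-jp}X.
\end{equation}

Let ${\mathcal P}_{k,j}$ be generation $1$ of ${\mathcal S}_{k,j}$, that is, the one just below the maximal cubes. We claim that for fixed $j$ the family $\bigcup_k{\mathcal P}_{k,j}$ satisfies (\ref{half}). Let $P\in{\mathcal P}_{k,j}$, $P'\in{\mathcal P}_{k',j}$ and $P'\subsetneq P$. Then $k'\ne k$ and $m_{P'}\ge m_P$, so $k'>k$. Let $Q$ be the maximal cube of ${\mathcal S}_{k',j}$ containing $P'$. Since $m_Q>m_P$, the cube $Q$ cannot contain $P$, and so $Q\subset P$. Therefore
$$\int_{P'}f\le2^{k'-j+1}\frac{|Q|}4\le\frac12\int_Qf\le\frac12\int_Pf.$$

For $l\ge1$, apply Lemma \ref{two} to ${\mathcal P}_{k,j}$ and $U_{k,j,l}$ with $\tau=4^{1-l}$. Multiply by $2^{(k-j)p}$, sum over $k$, and use Lemma \ref{tails}. We obtain
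\begin{equation}\label{u2}
u_j(l)\lesssim2^{-jp}2^{-cl/B}X+2^{-cl}Y.
\end{equation}
Let $l_0\ge1$. Using (\ref{u1}) for $l<l_0(j+1)$ and (\ref{u2}) for the other $l$, we get
$$\sum_{Q\in{\mathcal S}}f_Q^p\,w(Q)\le2^p\sum_{j,l\ge0}u_j(l)\lesssim(l_0+B)X+2^{-cl_0}Y.$$
This holds for every family in the definition of $Y$. Choosing $l_0=l_0(n,p,q)$ large, we conclude that $Y\lesssim BX$.

Let $b=\lceil B\rceil$. For $i\ge1$, (\ref{u2}) now gives $u_j(ib)\lesssim(2^{-ci}+2^{-cib}B)X\lesssim2^{-ci}X$. Together with (\ref{u1}), this yields
$$u_j(ib)\lesssim2^{-jp/2}2^{-ci/2}X\quad(i,j\ge0).$$
The sets $U_{k,j,l}$ decrease in $l$, so
$$A_{\mathcal S}f\le2b\sum_{i,j\ge0}g_{i,j},\qquad g_{i,j}=\sum_k2^{k-j}\chi_{U_{k,j,ib}}.$$
Moreover $\|g_{i,j}\|_{L^p(w)}^p\le2^pu_j(ib)$. The triangle inequality for $\|\cdot\|_{L^p(w)}^{\min(1,p)}$ gives $\|A_{\mathcal S}f\|_{L^p(w)}\lesssim BX^{1/p}$.
\end{proof}

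\section{Proof of Theorems \ref{sharp}, \ref{weak} and \ref{strong}}

\begin{proof}[Proof of Theorems \ref{weak} and \ref{strong}]
The equivalence of (\ref{FS}) and $MC_p$ is part of Theorem \ref{eqv}. By \cite[Theorem 1.2]{L1}, $SC_p$ implies (\ref{CFW}) for $T^\star$, and this in turn implies (\ref{CFW}) for $T$. It remains to show that, for non-degenerate $T$, (\ref{CFW}) implies (\ref{sc}) and (\ref{CF}) implies condition (iii) of Theorem \ref{eqv}. In both cases only small $\la$ need be considered.

Let $E_k$ be a sequence of sets. Put $a=2^{n+1}$, and let $N\sim\log(1/\la)$ be the largest integer with $A^{-n}a^{-N}\ge\la$, where $A$ is as in (\ref{nd}). Fix a dyadic lattice. For $1\le i\le N$, take the maximal dyadic cubes $Q$ with $|E_k\cap Q|>a^{-i}|Q|$, and let ${\mathcal S}_k$ be the family of all cubes so obtained. A cube chosen for the index $i$ has $|E_k\cap Q|\le\frac12a^{1-i}|Q|$. Hence ${\mathcal S}_k$ is $\frac12$-sparse, and almost every point of $E_k$ lies in $N$ of its cubes. Also $AQ\subset E_k^\la$ for $Q\in{\mathcal S}_k$.

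Take finite subfamilies ${\mathcal S}_k'\subset{\mathcal S}_k$, and let $\theta=\frac14(3A)^{-n}$. For fixed $k$, go through the cubes $Q\in{\mathcal S}_k'$ in order of increasing size, and choose pairwise disjoint sets $G_{k,Q}\subset\widetilde Q$ with $|G_{k,Q}|=\theta|Q|$. There is always room: the earlier sets that meet $\widetilde Q$ come from cubes inside $3AQ$, so their total measure is at most $2\theta|3AQ|=|Q|/2$.

With independent random signs $\e_{k,Q}$, define
$$f=\sum_k2^k\sum_{Q\in{\mathcal S}_k'}\e_{k,Q}\chi_{G_{k,Q}}.$$
Then $|f|\le g_\la$ for every choice of signs. Let $E_k'$ be the set of points lying in $N$ cubes of ${\mathcal S}_k'$, and let $g'=\sum_k2^k\chi_{E_k'}$. By (\ref{nd}), for a.e. $x$,
$${\mathbb E}|Tf(x)|^2=\sum_k4^k\sum_{Q\in{\mathcal S}_k'}|T\chi_{G_{k,Q}}(x)|^2\gtrsim Ng'(x)^2.$$
The Paley-Zygmund inequality gives $c>0$ such that
\begin{equation}\label{pz}
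{\mathbb P}\big(|Tf(x)|\ge c\sqrt Ng'(x)\big)\ge1/12.
\end{equation}

If (\ref{CF}) holds, then by (\ref{pz}) and Fubini's theorem,
$$N^{p/2}\int(g')^pw\lesssim{\mathbb E}\int|Tf|^pw\lesssim\int(Mg_\la)^pw.$$
If (\ref{CFW}) holds, take $E_0=E$ and all other $E_k$ empty. Then
$$N^{p/2}w(E_0')\lesssim N^{p/2}\,{\mathbb E}\,w(\{|Tf|\ge c\sqrt N\})\lesssim\int(M\chi_{E^\la})^pw.$$
Letting ${\mathcal S}_k'$ increase to ${\mathcal S}_k$, we obtain the two required conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The two estimates follow from Theorems \ref{sparse} and \ref{point}, because $|f|\le A_{\mathcal S}\Phi$ in Theorem \ref{point}(b).

For optimality, take $w=|x|^{\e-n}$ with small $\e>0$. Then $[w]_{C_q}\le[w]_{A_1}\lesssim1/\e$ and $\int(1+|x|)^{-np}w\lesssim1/\e$. Let $f_1=\chi_{[0,1]^n}$ and $f_2=\log^+(1/|x|)$. Both $Mf_1$ and $f_2^{\#}$ are $\lesssim(1+|x|)^{-n}$. The set of $x\in(-\infty,0)^n$ with $|x|<e^{-1/\e}$ has $w$-measure $\sim1/\e$. On this set $|R_1f_1|\gtrsim1/\e$ and $f_2\ge1/\e$, where $R_1$ is the first Riesz transform. So the constants are $\gtrsim1/\e$, even in (\ref{CFW}) and (\ref{FSW}).

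By Theorem \ref{weak} and \cite[Theorem 1.3]{L1}, the last assertion amounts to $C_q\not\subset SC_p$. For $1<q<p$ this follows from the weights in $C_q\setminus C_p$ constructed in \cite{KM,CLRT}. For $q\le1$ it follows from Theorem \ref{ex}(i) with exponent $\min(p,1)$, since $C_1\subset C_q$ and the classes $SC_p$ decrease in $p$. The proof of Theorem \ref{ex}(i) below does not use Theorem \ref{sharp}.
\end{proof}

\section{Proof of Theorem \ref{ex}}
Fix $0<p\le1$, and let $v(x)=(1+|x|)^{n(p/2-1)}$. This is an $A_1$ weight.

\subsection{Reduction to sequences of weights}

\begin{lemma}\label{glue}
For $i\ge1$, let $w_i\le C_iv$ be weights, let $f_i$ be bounded with compact support, and suppose that $X_i=\int(Mf_i)^pw_i>0$. Then there are $c_i>0$ and $x_i\in\R^n$ such that $w=v+\sum_ic_iw_i(\cdot-x_i)$ is bounded and
$$\int_{\R^n}Mf_i(x-x_i)^pw(x)\,dx\le3c_iX_i\quad\text{for all }i.$$
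\end{lemma}

\begin{proof}
Each $(Mf_i)^p$ is at most a multiple of $u=(1+|x|)^{-np}$. For $s=4/(3p)$ we have $u\in L^s$ and $v\in L^{s'}$, so $u*v$ is bounded and vanishes at infinity. Proceed by induction. Choose $c_i\le2^{-i}/C_i$ so small that the $i$-th term of $w$, wherever it is placed, adds at most $2^{-i}c_lX_l$ to the $l$-th integral for each $l<i$. Then choose $x_i$ so far away that $v$ and the earlier terms add at most $c_iX_i$ to the $i$-th integral.
\end{proof}

Each property that is required to hold in Theorem \ref{ex} is translation invariant and holds for $v$. It passes to sums with positive coefficients, provided that its constants are uniform. Each inequality that is required to fail has $\int(Mf)^pw$ on the right, and a left side that is increasing and homogeneous of degree one in $w$. By Lemma \ref{glue}, it is therefore enough to find weights $w_i\le C_iv$ that have the first property uniformly, while the constants in the second inequality tend to infinity (for every $r>1$, in the case of $SC_p$ and $MC_p$).

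\subsection{Proof of (i)}
Since $SC_1\subset SC_{1/2}$, we may assume that $p<1$. Let $t$ be large, and divide $[0,1]^n$ into $N^n$ equal cells, where $N\ge e^t$. In each cell take a cube $Q_j$ of measure $t^{-1}N^{-n}$ and a set $E_j\subset Q_j$ of measure $t^{-p}|Q_j|$. Put $h=t\sum_j\chi_{E_j}$ and $w=v+h$.

Let $r=1+p/2$, and let $Q$ be a cube meeting $[0,1]^n$. If $\ell(Q)\ge1/N$, then $\int_Qh^r\le\int_Qh^{1+p}\lesssim\min(1,|Q|)$, and so
$$(h^r)_Q^{1/r}|Q|\lesssim\min(|Q|,|Q|^{p/2})\lesssim v(Q).$$
If $\ell(Q)<1/N$, then $h\le t\le\log(1/|Q|)$, and so
$$(h^r)_Q^{1/r}|Q|\le|Q|\log(1/|Q|)\lesssim\int(M\chi_Q)v.$$
Thus $w\in C_1$ uniformly in $t$.

The set $\Omega=\bigcup_jQ_j$ has measure $1/t$, and $\int h=t^{-p}$. By Kolmogorov's inequality near $[0,1]^n$ and the decay of $M\chi_\Omega$ away from it, $\int(M\chi_\Omega)^pw\lesssim t^{-p}$. On the other hand, $\sum_j(h^r)_{Q_j}^{1/r}|Q_j|=t^{-p/r}$ for every $r>1$. The ratio tends to infinity with $t$. \qed

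\subsection{A Cantor type construction}
From now on $n=1$, and implicit constants depend only on $p$. Let $w_0=v\chi_{(-\infty,0)}$. If an interval meets $(-\infty,0)$, then its left neighbor of the same length lies in $(-\infty,0)$. Since $v\in A_1$, it follows that $w_0\in C_2$. By Theorem \ref{sharp}, (\ref{CF}) and (\ref{FS}) hold for $w_0$.

We add to $w_0$ a weight on $[0,1]$. The idea of making the Hilbert transform large at every step of a self-similar construction is familiar from the work of Reguera and Thiele \cite{RT}.

Fix a large integer $m$, put $\d=4^{-m}$, and take an integer $D\ge\d^{-2/p}$. Let $\Sigma$ be $\{1\}$ or $\{-1,1\}$, and define $\kappa\in[1,4]$ by $\kappa|\Sigma|\sum_{j=1}^m4^{-j}=1$. For an interval $I$ with center $z$, let $F_I$ be the concentric interval of length $\d|I|$. The \emph{children} of $I$ are the intervals $I_{j,\sigma}$, $1\le j\le m$, $\sigma\in\Sigma$, with center $z+\sigma4^{-j}|I|$ and length $\d\kappa4^{-j}|I|$. Let $E_I$ be the complement of the children in $I$; it contains $F_I$.

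Put ${\mathcal I}_0=\{[0,1]\}$, and let ${\mathcal I}_{k+1}$ consist of the children of the intervals of ${\mathcal I}_k$. The total length of ${\mathcal I}_k$ is $\d^k$. Define
$$f=\d^{-D}\sum_{I\in{\mathcal I}_D}\chi_I,\qquad h=\frac1{D\d}\sum_{k=0}^{D-1}\d^{-k(1-p)}\sum_{I\in{\mathcal I}_k}\chi_{F_I}.$$
Then $\nu=f\,dx$ is a probability measure, and $\nu(I)=\d^{-k}|I|$ for $I\in{\mathcal I}_k$. For $I\in{\mathcal I}_k$ with $k<D$,
\begin{equation}\label{h}
h(F_I)=D^{-1}\d^{kp}\nu(I),\qquad h(I)\lesssim D^{-1}\d^{kp}\nu(I).
\end{equation}
Also
\begin{equation}\label{hn}
\|h\|_{L^1}\le\|h\|_{L^{1/(1-p)}}\le\d^{-1}D^{-p}\le1.
\end{equation}

Let $x\in F_I$ with $I\in{\mathcal I}_k$, $k<D$, and let $I=I^k\subset\dots\subset I^0=[0,1]$ be the ancestors of $I$. The distance from $x$ to the complement of $I^l$ is $\gtrsim|I^l|$. Its distance to the children of $I^l$ other than $I^{l+1}$ is $\gtrsim\d|I^l|$. Hence, for $g\in L^1$,
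\begin{equation}\label{out}
\int_{\R\setminus I}\frac{|g(y)|}{|x-y|}dy\lesssim\|g\|_1+\sum_{l<k}\Big(\frac1{|I^{l+1}|}\int_{E_{I^l}}|g|+\frac1{\d|I^l|}\int_{I^l}|g|\Big).
\end{equation}
Next, let $T$ be $H$ or $T_0$, with convolution kernel $K$. For $y\in I_{j,\sigma}$ we have $|K(x-y)-K(-\sigma4^{-j}|I|)|\lesssim\d4^{2j}/|I|$. Also $\int_{I_{j,\sigma}}|g|\lesssim4^{-j}|I|Mg(x)$ and $\sum_j\d4^j\lesssim1$. Therefore
\begin{equation}\label{in}
T(g\chi_{I\setminus E_I})(x)=\sum_{j,\sigma}K(-\sigma4^{-j}|I|)\int_{I_{j,\sigma}}g+O(Mg(x)).
\end{equation}

Take $g=f$, which vanishes on the sets $E_{I^l}$. The right side of (\ref{out}) is $\lesssim\d^{-k}$. An interval that contains $x$ and meets $I_{j,\sigma}$ has length $\gtrsim4^{-j}|I|$, and the children with index at least $j$ have total $\nu$-measure $\lesssim4^{-j}\nu(I)$. Thus $Mf(x)\lesssim\d^{-k}$. Consider the two cases
$$T=H,\ \Sigma=\{1\}\qquad\text{and}\qquad T=T_0,\ \Sigma=\{-1,1\}.$$
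In either case all terms of the sum in (\ref{in}) are equal, since $4^{{\rm i}\beta}=1$, and have modulus $\sim\d^{-k}$. So $|Tf(x)|\gtrsim m\d^{-k}$ for large $m$. Finally, $Mf\lesssim(1+|x|)^{-1}$ on $(-\infty,0)$. By (\ref{h}), in both cases,
\begin{equation}\label{fail}
\int(Mf)^p(w_0+h)\lesssim1,\qquad\int|Tf|^ph\gtrsim m^p.
\end{equation}

\subsection{Proof of (iii)}
Take $\Sigma=\{1\}$. By (\ref{fail}) and Theorem \ref{eqv}, it suffices to prove (\ref{FS}) for $w_0+h$ uniformly in $m$. Let $J=[-1,1]$. By (\ref{hn}) and H\"older's inequality,
$$\int|g|^ph\le\Big(\int_J|g-g_J|\Big)^p+|g_J|^p\lesssim\Big(\int_J|g-g_J|\Big)^p+\int_{-1}^0|g|^p.$$
The first term is $\lesssim\int_{-1}^0(g^{\#})^p$. Since (\ref{FS}) holds for $w_0$, both terms are $\lesssim\int(g^{\#})^pw_0$. \qed

\subsection{Proof of (ii)}
Let $w_1=w_0+h$ be the weight from the proof of (iii). By Theorem \ref{eqv}, $w_1\in SC_p$ uniformly in $m$. Enumerate ${\mathcal I}_D$ as $L_1,L_2,\dots$, let $z_i$ be the center of $L_i$, and put $b_i=\int|x-z_i|^{-p}w_1(x)\,dx$. The distance from $L_i$ to the support of $w_1$ exceeds $|L_i|$. Since $p\le1$, (\ref{fail}) gives
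$$\Lambda:=\sum_i\nu(L_i)^pb_i\ge\int\Big(\sum_i\frac{\nu(L_i)}{|x-z_i|}\Big)^ph(x)\,dx\gtrsim m^p.$$
Let $s>0$ be small in terms of all the data above. Let $J_i$ be the interval with center $z_i$ and length $s^i$, and set
$$h_1=\sum_ib_i|J_i|^{p-1}\chi_{J_i},\qquad w=w_1+h_1.$$

We show that $w\in SC_p$ uniformly. Let $Q_j$ be finitely many disjoint intervals meeting $[0,1]$. Let $\Omega$ be their union, $\tau$ their largest length, and $X=\int(M\chi_\Omega)^pw$. The weight $w_0$ alone gives $X\gtrsim(\tau\min(\tau,1))^{p/2}$. With $1/r'=p/2$, Minkowski's inequality yields
$$\sum_j(h_1^r)_{Q_j}^{1/r}|Q_j|\le\sum_{i,j}t_{ij},\qquad t_{ij}=b_i|J_i|^{p-1}|J_i\cap Q_j|^{1-p/2}|Q_j|^{p/2}.$$
For each $i$, all but at most two of the $Q_j$ that meet $J_i$ lie inside it. Hence the terms with $|Q_j|\le|J_i|$ add up to $\lesssim\sum_i\int_{J_i}(M\chi_\Omega)^ph_1\le X$.

For each $i$ there are at most two other nonzero terms, and they satisfy $|J_i|<|Q_j|\le\tau$ and $t_{ij}\le b_i(|J_i||Q_j|)^{p/2}$. Those with $|J_i|\le\sqrt s\min(\tau,1)$ add up to $\lesssim s^{p/4}(\sum_ib_i)X\le X$. At most one index $i$ satisfies $\sqrt s\min(\tau,1)<|J_i|<\tau$, and if it exists, then $\tau<\sqrt s$. In that case $Q_j\subset L_i$, and
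$$t_{ij}\le b_i|Q_j|^p\lesssim\int(M\chi_{Q_j})^pw_1\le X.$$
This proves the uniform $SC_p$ condition.

To test $MC_p$, put $\e=\Lambda^{-1/p}$, and let $J_i'\subset L_i$ be the interval concentric with $J_i$ of length $|J_i|/\e$. Place $J_i'$ in the family ${\mathcal F}_{k_i}$, where $2^{k_i}\sim\nu(L_i)/|J_i'|$, and let $G=\sum_i2^{k_i}\chi_{J_i'}$. On the support of $w_1$ we have $MG\lesssim Mf$. On $J_i$ we have $MG\lesssim2^{k_i}$, because $2^{k_i}\to\infty$ as $s\to0$, while the contribution of the other intervals stays bounded. Therefore $\int(MG)^pw\lesssim1+\e^p\Lambda=2$. But for every $r>1$,
$$\sum_i2^{k_ip}(h_1^r)_{J_i'}^{1/r}|J_i'|\sim\e^{p-1/r'}\Lambda=\e^{-1/r'},$$
which tends to infinity with $m$. \qed

\subsection{Proof of (iv)}
Let $p<1$ and $\Sigma=\{-1,1\}$. By (\ref{fail}), and since (\ref{CF}) holds for $w_0$, it suffices to prove that
\begin{equation}\label{goal}
\int|Hg|^ph\lesssim\int(Mg)^p(w_0+h)
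\end{equation}
uniformly in $m$. Write $g=g_1+g_2$, where $g_1=g\chi_{[-3,3]}$. For $x,y\in[-1,1]$ we have $|Hg_2(x)|\le|Hg(y)|+|Hg_1(y)|+CMg(y)$. Raise this to the power $p$ and integrate over $y\in[-1,0]$. Using (\ref{CF}) for $w_0$ and Kolmogorov's inequality, we get
$$\sup_{[0,1]}|Hg_2|^p+\|g_1\|_1^p\lesssim\int(Mg)^pw_0.$$
In view of (\ref{hn}), it remains to show that $\int|Hg|^ph\lesssim1+\int(Mg)^ph$ when $\|g\|_1=1$.

Write $g(E)=\int_Eg$ and $|g|(E)=\int_E|g|$. Below, $I$ runs over ${\mathcal I}_0\cup\dots\cup{\mathcal I}_{D-1}$, and $I'$ over the children of $I$. Since $\sum_I\nu(I)=D$, H\"older's inequality gives
\begin{equation}\label{hol}
\frac1D\sum_I\nu(I)^{1-p}|g|(E_I)^p\le D^{-p},\qquad\frac1D\sum_I\nu(I)^{1-p}|g|(I)^p\le1.
\end{equation}
On $F_I$ we split $g$ into its parts on $E_I$, on $\R\setminus I$ and on $I\setminus E_I$.

For the first part, Kolmogorov's inequality on $F_I$, (\ref{h}) and (\ref{hol}) give
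$$\sum_I\int_{F_I}|H(g\chi_{E_I})|^ph\lesssim\sum_Ih(F_I)\frac{|g|(E_I)^p}{|F_I|^p}\le(\d D)^{-p}\le1.$$
For the second part, (\ref{out}), (\ref{h}) and (\ref{hol}) give the bound
$$1+\sum_I\sum_{I'}h(I')\Big(\frac{|g|(E_I)^p}{|I'|^p}+\frac{|g|(I)^p}{(\d|I|)^p}\Big)\lesssim1+mD^{-p}+1\lesssim1.$$

For the third part use (\ref{in}). The error term contributes $\int(Mg)^ph$. To treat the main term, consider on the probability space $([0,1],\nu)$ the function
$$G=\sum_I\frac{g(E_I)}{\nu(I)}\chi_I+\sum_{L\in{\mathcal I}_D}\frac{g(L)}{\nu(L)}\chi_L.$$
It satisfies $\int|G|\,d\nu\le1$. Let $\langle G\rangle_I$ denote its $\nu$-averages, and let $d_1,\dots,d_D$ be its martingale differences with respect to the partitions ${\mathcal I}_k$. The quantity $\langle G\rangle_{I'}-g(I')/\nu(I')$ is the same for all children $I'$ of $I$. The kernel of $H$ is odd, so for $I\in{\mathcal I}_k$ the main term has modulus
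$$\frac1\pi\Big|\sum_j\frac{g(I_{j,1})-g(I_{j,-1})}{4^{-j}|I|}\Big|\lesssim\d^{-k}\sum_{I'}|\langle G\rangle_{I'}-\langle G\rangle_I|.$$
By (\ref{h}) and the inequality $\nu(I)\le\nu(I')/\d$, its contribution is at most a constant times
$$\frac1{\d D}\int\sum_{k=1}^D|d_k|^pd\nu\le\frac{D^{-p/2}}\d\int\Big(\sum_{k=1}^D|d_k|^2\Big)^{p/2}d\nu\lesssim1.$$
In the last step we used $D\ge\d^{-2/p}$, Kolmogorov's inequality, and Burkholder's theorem \cite{B} that the martingale square function is of weak type $(1,1)$ with an absolute constant. This proves (\ref{goal}). \qed

\section{Concluding remarks}
\begin{remark}
Three questions are raised in \cite[Section 6]{L1}: whether $SC_p=C_p$, whether the weak type inequalities imply the strong ones, and whether $SC_p$ is necessary for (\ref{CFW}) with the Hilbert transform. For $p>1$ the affirmative answers follow from \cite{LO}. For $0<p\le1$, Theorem \ref{ex} shows that the first two answers are negative, and Theorem \ref{weak} shows that the third is affirmative.
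\end{remark}

\begin{remark}
In \cite{L2}, Lerner proved that the Coifman-Fefferman and Fefferman-Stein inequalities on a Banach function space $X$ are equivalent provided that $\|MMf\|_X\lesssim\|Mf\|_X$, and asked whether this assumption can be removed. It cannot. If $w$ is the weight from Theorem \ref{ex}(iii) with $p=1$, then $L^1(w)$ is a Banach function space on which the second inequality holds and the first fails.
\end{remark}

\begin{remark}
The one case left without a characterization is (\ref{CF}) for $p\le1$. For a non-degenerate operator, we know that $C_q$ with any $q>1$ is sufficient and that $MC_p$ is necessary. When $p<1$, the exact condition must depend on the operator. Our proof of this uses $p<1$ in an essential way, which leaves the following question.

\begin{que}
Suppose that (\ref{CF}) holds with $p=1$ for the Hilbert transform. Does it then hold, with the same weight, for every Calder\'on-Zygmund operator on $\R$?
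\end{que}
\end{remark}

\begin{thebibliography}{99}

\bibitem{B}
D.L. Burkholder, {\it Martingale transforms}, Ann. Math. Statist. {\bf 37} (1966), 1494--1504.

\bibitem{Ca}
J. Canto, {\it Sharp reverse H\"older inequality for $C_p$ weights and applications}, J. Geom. Anal. {\bf 31} (2021), no. 4, 4165--4190.

\bibitem{CLRT}
J. Canto, K. Li, L. Roncal and O. Tapiola, {\it $C_p$ estimates for rough homogeneous singular integrals and sparse forms}, arXiv:1909.08344.

\bibitem{CLPR}
M.E. Cejas, K. Li, C. P\'erez and I.P. Rivera-R\'ios, {\it Vector-valued operators, optimal weighted estimates and the $C_p$ condition}, arXiv:1712.05781.

\bibitem{CF}
R.R. Coifman and C. Fefferman, {\it Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. {\bf 51} (1974), 241--250.

\bibitem{CR}
R.R. Coifman and R. Rochberg, {\it Another characterization of BMO}, Proc. Amer. Math. Soc. {\bf 79} (1980), no. 2, 249--254.

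\bibitem{DLR}
C. Domingo-Salazar, M. Lacey and G. Rey, {\it Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. {\bf 48} (2016), no. 1, 63--73.

\bibitem{FS}
C. Fefferman and E.M. Stein, {\it $H^p$ spaces of several variables}, Acta Math. {\bf 129} (1972), 137--193.

\bibitem{H}
T.P. Hyt\"onen, {\it The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. {\bf 156} (2021), 351--391.

\bibitem{JT}
B. Jawerth and A. Torchinsky, {\it Local sharp maximal functions}, J. Approx. Theory {\bf 43} (1985), 231--270.

\bibitem{KM}
L. Kahanp\"a\"a and L. Mejlbro, {\it Some new results on the Muckenhoupt conjecture concerning weighted norm inequalities connecting the Hilbert transform with the maximal function}, Bericht {\bf 28}, Univ. Jyv\"askyl\"a, 1984, 53--72.

\bibitem{L1}
A.K. Lerner, {\it A characterization of the weighted weak type Coifman-Fefferman and Fefferman-Stein inequalities}, Math. Ann. {\bf 378} (2020), 425--446; arXiv:1910.07245.

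\bibitem{L2}
A.K. Lerner, {\it A note on the Coifman-Fefferman and Fefferman-Stein inequalities}, arXiv:1912.11824.

\bibitem{LN}
A.K. Lerner and F. Nazarov, {\it Intuitive dyadic calculus: the basics}, Expo. Math. {\bf 37} (2019), no. 3, 225--265.

\bibitem{LO}
A.K. Lerner and S. Ombrosi, {\it The $C_p$ conjecture of Muckenhoupt}, preprint (2026), arXiv:2610.34099.

\bibitem{M}
B. Muckenhoupt, {\it Norm inequalities relating the Hilbert transform to the Hardy-Littlewood maximal function}, Functional analysis and approximation (Oberwolfach, 1980), Birkh\"auser, 1981, 219--231.

\bibitem{RT}
M.C. Reguera and C. Thiele, {\it The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. {\bf 19} (2012), no. 1, 1--7.

\bibitem{S}
E.T. Sawyer, {\it Norm inequalities relating singular integrals and the maximal function}, Studia Math. {\bf 75} (1983), 253--263.

\bibitem{St}
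E.M. Stein, Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals. Princeton University Press, Princeton, NJ, 1993.

\bibitem{Y}
K. Yabuta, {\it Sharp maximal function and $C_p$ condition}, Arch. Math. {\bf 55} (1990), no. 2, 151--155.

\end{thebibliography}
\end{document}
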